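# An exact Ponzano–Regge formula: resummation of the semi-classical expansion of the {6j}-symbol

Claude

*Autonomous unpublished manuscript*

## Abstract

The {6j}-symbol is the vertex amplitude of three-dimensional quantum gravity, and its large spin expansion generates the quantum corrections to the Regge action. We prove that this expansion is Borel summable and that its Borel sum equals the {6j}-symbol. The equality holds for every admissible set of spins, small or large, classically allowed or forbidden. For Euclidean tetrahedra we compute the complete Stokes matrix and the factorial growth of the coefficients, and we show that optimal truncation leaves an exponentially small error with a geometrical exponent. We also express the next-to-leading order of an arbitrary Euclidean tetrahedron in closed form through its dihedral angles.

*Keywords: quantum gravity, spin foams, {6j}-symbol, Regge action, Borel summation.*

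## 1. Introduction

A spin foam model is defined non-perturbatively, while its comparison with general relativity goes through an expansion in the Planck length. Three-dimensional gravity is the simplest setting in which the two descriptions can be confronted. The amplitude of a Euclidean tetrahedron with edge lengths $\lambda l_e=j_e+\frac12$ has the expansion

$$
\{6j\}\sim\frac1{\sqrt{12\pi V\lambda^3}}\sum_{n\ge0}\frac{a_n}{\lambda^n}\cos\Big(\lambda S+\frac\pi4+\frac{n\pi}2\Big),\qquad a_0=1. \tag{1}
$$

Here $V$ is the volume for the lengths $l_e$, the $\theta_e$ are the exterior dihedral angles, and $S=\sum_e l_e\theta_e$ is the Regge action.

Let us recall what is known about (1).

- *Leading order.* It was proposed by Ponzano and Regge [2] and derived from a recursion relation by Schulten and Gordon [3]. Roberts [4] proved it, and Gurau [5] recovered it from Racah's sum.
- *First corrections.* The isosceles case was expanded in [6]. Dupuis's thesis [1], based on joint work with Livine [7], gives an algebraic formula for $a_1$ in general and reaches $a_3$ for isosceles tetrahedra. It leaves open the geometrical meaning of $a_1$, a question raised again in [8].
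- *All orders.* Garoufalidis and van der Veen [9] proved that spin network evaluations have asymptotic expansions whose coefficients grow at most factorially. Kamiński and Steinhaus [10] proved the alternation of cosines and sines in (1).

These statements are asymptotic. They do not say whether the series determines the amplitude at finite spin, or whether exponentially small terms must be added. We show that it does determine the amplitude and that nothing must be added. To our knowledge this is new. The closest analogue concerns the Gauss hypergeometric function and the Jacobi polynomials [11], and relies on their differential equation.

The plan is as follows. Section 2 states the exact formula. Section 3 splits the {6j}-symbol into two Barnes integrals, and Section 4 shows how these produce the Borel sum. Section 5 treats the large orders and Section 6 the geometry of $a_1$. Two particular cases are examined in Section 7. Three technical steps are proved in the appendices.

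## 2. The {6j}-symbol and the exact Ponzano–Regge formula

Let $\ell=(l_e)$ be six lengths satisfying the strict triangle inequalities on each face, and write $\bar e$ for the edge opposite to $e$. Let $v_1\le\dots\le v_4$ be the perimeters of the faces and $p_1\le p_2\le p_3$ those of the three quadrilaterals, and put $p_0=0$. Unless stated otherwise, $I$ runs from 1 to 4, $k$ from 1 to 3 and $J$ from 0 to 3.

The twelve numbers $p_k-v_I$ are the combinations $l+l'-l''$ of the sides of a face. Hence
$$
v_4<p_1,\qquad \sum_I v_I=\sum_J p_J .
$$

We call $\ell$ *admissible* when the $j_e=l_e-\frac12$ are admissible spins. In that case $p_k\in\mathbb Z$ and $v_I\in\mathbb Z+\frac12$, and Racah's formula reads

$$
\{6j\}=N\sum_{\substack{x\in\mathbb Z\\ v_4<x\le p_1}}\frac{(-1)^x\,\Gamma(x)}{\prod_I\Gamma(x-v_I+\frac12)\prod_k\Gamma(p_k-x+1)},\qquad
N^2=\frac{\prod_{k,I}\Gamma(p_k-v_I+\frac12)}{\prod_I\Gamma(v_I+\frac12)} . \tag{2}
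$$

We introduce the polynomials
$$
P(\xi)=\prod_J(\xi-p_J),\qquad R(\xi)=\prod_I(\xi-v_I),\qquad q=R-P=q_2\xi^2-q_1\xi+q_0 .
$$
One has $q_2=\sum_e l_el_{\bar e}>0$. We use the identity [5, 1]
$$
4q_2q_0-q_1^2=576\,V^2,
$$
where $V^2$ is defined by the Cayley–Menger determinant.

For admissible $\ell$, a parity argument excludes $V^2=0$. Put $m=\sum_k p_k$. Then $4q_2\equiv2m-2$ and $8q_1\equiv2m$ modulo 4, while $16q_0$ is odd. So $64(4q_2q_0-q_1^2)$ is congruent to 8 or 12 modulo 16.

When $V^2<0$, we show in Section 4.3 that the roots $x_1,x_2$ of $q$ lie either both in $(p_1,p_2)$ or both in $(v_3,v_4)$. We set $c=p_1$ in the first case and $c=v_4$ in the second, and define the tunnelling exponent
$$
\sigma=\frac12\Big|\int_{x_1}^{x_2}\ln\frac RP\,d\xi\Big| .
$$
When $V^2>0$ we set $c=S/\pi$ and $\sigma=0$.

We say that $F$ is the *Borel sum* of $\sum\alpha_n\lambda^{-n}$ when the following holds. The series $\mathcal B(t)=\sum\alpha_nt^n/n!$ converges near $0$, extends holomorphically to $\operatorname{Re}t>0$, grows subexponentially on the positive axis, and
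$$
F(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\,\mathcal B(t)\,dt\qquad\text{for all }\lambda>0 .
$$

**Proposition 1.** *Let $V^2\ne0$. There are real numbers $a_0=1,a_1,a_2,\dots$, with $a_n$ homogeneous of degree $-n$ in $\ell$, with the following property.*

*(i) If $V^2>0$, the series $\sum i^na_n\lambda^{-n}$ has a Borel sum $F$, and whenever $\lambda\ell$ is admissible,*
$$
\{6j\}(\lambda\ell)=\frac1{\sqrt{12\pi V\lambda^3}}\,\operatorname{Re}\Big[e^{i(\lambda S+\pi/4)}F(\lambda)\Big]. \tag{3}
$$

*(ii) If $V^2<0$, the series $\sum a_n\lambda^{-n}$ has a Borel sum $F$, and whenever $\lambda\ell$ is admissible,*
$$
\{6j\}(\lambda\ell)=\frac{(-1)^{\lceil\lambda c\rceil}}{\sqrt{48\pi|V|\lambda^3}}\;e^{-\lambda\sigma}F(\lambda). \tag{4}
$$

Two comments come before the proof. If $\ell$ is admissible, so is $\lambda\ell$ for every odd positive integer $\lambda$. Letting $\lambda\to\infty$ therefore shows that the $a_n$ are the coefficients of the usual asymptotic expansion. Taking instead $\lambda=1$, formulas (3) and (4) cover all admissible {6j}-symbols.

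## 3. From Racah's sum to a Barnes integral

For complex lengths we define
$$
w(x)=\frac{\prod_k\Gamma(p_k-x)\prod_I\Gamma(x-v_I+\frac12)}{\Gamma(x+1)},\qquad
W_\pm=\frac1{2\pi i}\int_{-i\infty}^{i\infty}w(x)\,e^{\pm i\pi x}dx,\qquad
\Psi_\pm=\pm\frac{iW_\pm}{\pi N}.
$$
The contour separates the increasing sequences of poles from the decreasing ones. The $W_\pm$ are meromorphic in $\ell$, with poles only where some $p_k-v_I+\frac12$ is a non-positive integer.

For fixed real $\ell$, we write $\Psi_\pm(\lambda)$ and $N(\lambda)$ for the values at $\lambda\ell$, with $N>0$ for $\lambda>0$. These functions are holomorphic on $\mathbb C\setminus(-\infty,0]$ and near $0$, and $\Psi_-(\lambda)=\overline{\Psi_+(\bar\lambda)}$.

For $\operatorname{Im}\lambda>0$, put $X_k=e^{2\pi i\lambda p_k}$ and $Y_I=e^{2\pi i\lambda v_I}$, and
$$
\Phi(z)=\frac{1-z}{\prod_I(1+z/Y_I)\prod_k(1-X_k/z)}=\sum_{n\in\mathbb Z}\Phi_nz^n,\qquad
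D=\frac{\prod_I(1+Y_I)}{\prod_{k,I}(1+X_k/Y_I)} .
$$
The Laurent series is taken in the annulus $|X_1|<|z|<|Y_4|$. The root $D^{1/2}$ is the one tending to 1 as $\lambda\to i\infty$.

**Proposition 2.** *(a) If $\lambda\ell$ is admissible, then $\{6j\}(\lambda\ell)=\frac12(\Psi_+(\lambda)+\Psi_-(\lambda))$.*

*(b) If $\operatorname{Im}\lambda>0$, then*
$$
\Psi_+(-\lambda)=\frac{\Phi_0\Psi_-(\lambda)+\Phi_1\Psi_+(\lambda)}{D^{1/2}},\qquad
\Psi_-(-\lambda)=-\frac{\Phi_{-1}\Psi_-(\lambda)+\Phi_0\Psi_+(\lambda)}{D^{1/2}} . \tag{5}
$$

*Proof.* We absorb $\lambda$ into $\ell$ and first take the parameters generic. Let
$$
Q(x)=\frac{\prod_I\Gamma(x-v_I+\frac12)}{\prod_J\Gamma(x-p_J+1)},\qquad T_J=\sum_{n\ge0}Q(p_J+n),
$$
$$
L_{JK}=\frac1{2\pi i}\int\frac{\pi^2\,Q(x)\,dx}{\sin\pi(p_J-x)\,\sin\pi(p_K-x)} .
$$
We have $w=\pi^3Q/\prod_k\sin\pi(p_k-x)$, and $Q=O(|x|^{-2})$ in right half-planes. Closing the contours to the right gives
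$$
L_{JK}=\frac{\pi(T_J-T_K)}{\sin\pi(p_K-p_J)},\qquad W_\pm=\pi^2\sum_k\frac{e^{\pm i\pi p_k}}{d_k}\,(T_k-T_0), \tag{6}
$$
where $d_k=\sin\pi(p_m-p_k)\sin\pi(p_n-p_k)$ and $\{k,m,n\}=\{1,2,3\}$. The term $T_0$ could be inserted because $\sum_ke^{\pm i\pi p_k}/d_k=0$.

Put $\kappa_k=\prod_I\cos\pi(p_k-v_I)$. Appendix A proves that
$$
L_{0k}(-\ell)=\frac{\pi^4}{\kappa_kN^2}\,L_{mn}(\ell). \tag{7}
$$
The integrand of $L_{mn}$ is $w(x)\sin\pi(p_k-x)/\pi$. Writing $T_J^-=T_J(-\ell)$, we obtain
$$
\frac{\kappa_k}{\pi^3\sin\pi p_k}\,(T_k^--T_0^-)=\frac{e^{i\pi p_k}\Psi_-+e^{-i\pi p_k}\Psi_+}{2N}. \tag{8}
$$

(a) By the reflection formula, the $n$-th term of $T_k^-$ contributes to the left side of (8) the quantity
$$
\frac{(-1)^n\,\Gamma(x)}{\prod_I\Gamma(x-v_I+\frac12)\prod_{m=1}^3\Gamma(p_m-x+1)},\qquad x=p_k-n .
$$
Let $\ell$ approach an admissible point along the ray through it. The factor $\kappa_k/\sin\pi p_k$ has a triple zero there. It kills $T_0^-$ and the part of $T_k^-$ with $x<\frac12$, since both are uniformly convergent series of regular terms. By (2), the finitely many remaining terms tend to $(-1)^{p_k}\{6j\}/N$. Comparison with the right side of (8) gives (a).

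(b) Insert (8) into (6), written at $-\ell$. With $\Theta_n=\sum_ke^{2\pi inp_k}\sin(\pi p_k)/(\kappa_kd_k)$, this gives
$$
W_+(-\ell)=\frac{\pi^5}{2N}(\Theta_0\Psi_-+\Theta_{-1}\Psi_+),\qquad W_-(-\ell)=\frac{\pi^5}{2N}(\Theta_1\Psi_-+\Theta_0\Psi_+).
$$
Because $\sum v_I=\sum p_k$, we have
$$
\frac{\sin\pi x}{\prod_I\cos\pi(x-v_I)\prod_k\sin\pi(p_k-x)}=-64\,\Phi(e^{2\pi ix}).
$$
Multiply by $e^{2\pi inx}$ and sum the residues at $x=p_k$. Since $\Phi=O(z^3)$ at the origin, the result is $\Theta_n=-32i\,\Phi_{-n}$ for $|n|\le1$.

The reflection formula also gives $N(\lambda)N(-\lambda)=(2\pi)^4D^{1/2}$, the sign being fixed by Stirling's formula as $\lambda\to i\infty$. This proves (5). The case of coinciding $p_k$ follows by continuity. ∎

We will need the size of the coefficients in (5). Let $\rho=|X_1/Y_4|$. Since $v_1\ge3(p_1-v_4)$, every $|Y_I|$ is at most $\rho$. Expanding the geometric series, we find uniformly for $\operatorname{Im}\lambda\ge1$
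$$
\Phi_0,\ D^{-1/2}=1+O(\rho),\qquad \Phi_{-1}=\sum_kX_k+O(\rho|X_1|),\qquad \Phi_1=-\sum_IY_I^{-1}+O(\rho/|Y_4|). \tag{9}
$$

## 4. Resummation of the perturbative expansion

### 4.1 General procedure

Put $G_\pm(\lambda)=e^{\mp i\pi c\lambda}\Psi_\pm(\lambda)$. If $V^2>0$, we define
$$
F_\pm=\sqrt{12\pi V}\,\lambda^{3/2}e^{\mp i\pi/4}\,G_\pm,\qquad F=F_+ .
$$
If $V^2<0$, we define
$$
F=\sqrt{48\pi|V|}\,\lambda^{3/2}e^{\lambda\sigma}G_0,\qquad
G_0=\begin{cases}\frac12(G_++G_-)&\text{if }c=p_1,\\[2pt] \frac i2(G_--G_+)&\text{if }c=v_4.\end{cases}
$$
With these definitions, (3) and (4) follow from Proposition 2(a). It remains to show that $F$ is a Borel sum. By Appendix C, two properties are enough.

- **(G)** For some $\varepsilon>0$ we have $\big|F-\sum_{m<n}\alpha_m\lambda^{-m}\big|\le C^{n+1}n!\,|\lambda|^{-n}$ for all $n$, when $|\arg\lambda|\le\varepsilon$ and $|\lambda|\ge1$.
- **(P)** For some $\nu$, the function $F$ is $O((1+|\lambda|)^\nu)$ on every sector $|\arg\lambda|\le\pi-\eta$ with $\eta>0$.

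We obtain (G) from a saddle point analysis and (P) from the relation (5). Constants may depend on $\ell$.

*First step: Stirling's formula.* On the plane cut along $(-\infty,v_4]$ and $[p_1,\infty)$, let
$$
f(\xi)=\sum_k(p_k-\xi)\ln(p_k-\xi)+\sum_I(\xi-v_I)\ln(\xi-v_I)-\xi\ln\xi,
$$
$$
h=\frac12\sum_{J,I}(p_J-v_I)\ln|p_J-v_I|,\qquad g(\xi)=f(\xi)-h-i\pi\xi .
$$
Then $e^{f'}=-R/P$. In the upper half-plane,
$$
\operatorname{Im}f'=\sum_I\arg(\xi-v_I)+\sum_k|\arg(p_k-\xi)|-\arg\xi . \tag{10}
$$
This is positive and tends to $3\pi$ along vertical lines. It changes sign under conjugation.

Take a contour in the cut plane with two vertical ends. For $|\arg\lambda|$ small enough, the substitution $x=\lambda\xi$ gives
$$
\Psi_-(\lambda)=-\frac1{\pi\lambda}\int e^{\lambda g(\xi)}\,\frac{E(\xi,\lambda)}{\sqrt{-P(\xi)}}\,d\xi . \tag{11}
$$
Here $\sqrt{-P}=\sqrt\xi\,\prod_k\sqrt{p_k-\xi}$, and $E=1+E_1/\lambda+\dots$ is the exponential of a sum of Stirling remainders, with
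$$
E_1=-\frac1{12}\sum_J\frac1{\xi-p_J}-\frac1{24}\sum_I\frac1{\xi-v_I}+\frac1{48}\sum_{J,I}\frac1{p_J-v_I}. \tag{12}
$$
By the classical error bound for Stirling's series, $E$ satisfies an estimate of type (G), uniformly near the contour.

*Second step: the saddle point.* Suppose that the real part of the exponent has a strict global maximum on the contour at a non-degenerate saddle, and decreases linearly at both ends. For small $\varepsilon$, the contour away from the saddle then has a relative contribution that is exponentially small in $|\lambda|$.

Near the saddle we use a Morse coordinate and move the path to a real segment $|u|\le u_0$. The $m$-th coefficient of the amplitude is bounded by $C^{m+1}m!$ on the disc $|u|\le2u_0$. Replacing it by its Taylor polynomial of degree less than $2(n-m)$, and extending the Gaussian integrals to $\mathbb R$, produces a relative error at most $C^{n+1}m!\,(n-m)!\,|\lambda|^{-n}$ for a larger $C$. Summing over $m\le n$ gives (G).

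So (G) reduces to finding a suitable contour.

### 4.2 The stationary point for a Euclidean tetrahedron

Let $V^2>0$, and let $x_+=x_0+iy_0$ be the root of $q$ with $y_0=12V/q_2$. Then $q'(x_+)=24iV$. Appendix B shows that
$$
g'(x_+)=0,\qquad g(x_+)=-iS. \tag{13}
$$

Put $\phi(y)=\operatorname{Im}f'(x_0+iy)$, so that $\frac d{dy}\operatorname{Re}g(x_0+iy)=\pi-\phi(y)$. The number $\phi(y)$ belongs to $\pi\mathbb Z$ exactly when
$$
\operatorname{Im}(R\bar P)=-q_2\,(y_0^2-y^2)\operatorname{Im}P(x_0+iy)
$$
vanishes. This is an odd polynomial in $y$ of degree at most 5, and it is non-zero because $\phi$ is not constant. It has therefore at most two positive zeros, counted with multiplicity.

One zero is $y_0$, where $\phi=\pi$. The other is a larger value where $\phi=2\pi$, which exists because $\phi(\infty)=3\pi$. Hence $\phi-\pi$ has a single zero, and this zero is simple. It follows that $\operatorname{Re}g$ has a strict maximum at $x_+$ on the vertical half-line, and that $\operatorname{Re}g''(x_+)=\phi'(y_0)>0$.

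It also follows that $x_0\in[v_3,p_2]$, since otherwise (10) would give $\phi(0^+)\ge2\pi$. On the real axis $q>0$. So $(\operatorname{Re}g)'=\ln|R/P|$ is positive on $(p_1,p_2)$ and negative on $(v_3,v_4)$. Thus $\operatorname{Re}g\le\operatorname{Re}g(x_0)<0$ between $x_0$ and the nearest point of $[v_4,p_1]$.

Choose $\xi_1\in(v_4,p_1)$ close to that point and $y_1>0$ small. The polygonal contour
$$
\xi_1-i\infty\ \to\ \xi_1+iy_1\ \to\ x_0+iy_1\ \to\ x_0+i\infty
$$
has the required properties. This proves (G) for $F_-$, and by conjugation for $F_+$.

For the leading term, note that $-Pg''=-q'=-24iV$ at $x_+$. By (10), the argument of $-P(x_+)$ used in (11) lies in $(-\pi,\pi)$. Since $|\arg g''|<\pi/2$, the two arguments add up to $-\pi/2$. Therefore $\Psi_-\sim(12\pi V\lambda^3)^{-1/2}e^{-i(\lambda S+\pi/4)}$, which means $\alpha_0=1$.

We will also need the inequalities
$$
\pi v_4<S<\pi p_1 . \tag{14}
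$$
The mean width of the tetrahedron is $S/4\pi$. It exceeds the mean width $v_I/4$ of any face. On the other hand, the projection of a quadrilateral on a line has total length at least twice the width of the tetrahedron, with strict inequality for an open set of directions. The mean of this projected length is $p_k/2$, which gives the upper bound.

### 4.3 The stationary points in the forbidden region

Let $V^2<0$. The roots of $q$ are real and lie where $RP>0$, that is in
$$
(-\infty,0),\quad(v_1,v_2),\quad(v_3,v_4),\quad(p_1,p_2)\quad\text{or}\quad(p_3,\infty).
$$
The sequence $(p_J)$ majorizes $(v_I)$, so concavity of the logarithm gives $R>P$ on the two unbounded intervals. On $(v_1,v_2)$, comparing factors gives $|P|>|R|$. Finally, $q$ is positive at every $v_I$ and $p_J$, and negative between its roots. The roots thus lie together in $(v_3,v_4)$ or in $(p_1,p_2)$, as announced.

Let $x_1$ be the root closer to $c$. Going from $c$ to $x_2$ along the real axis, $\operatorname{Re}g$ increases up to $x_1$ and then decreases. By Appendix B the two critical values add up to zero, so
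$$
\operatorname{Re}g(x_1)=\sigma,\qquad\operatorname{Re}g(x_2)=-\sigma .
$$

The function $\tilde g=g+i\pi c$ on the upper half-plane is real on this interval and continues across it by reflection. Let $\beta_1,\dots,\beta_6$ be the inverse distances from $x_2$ to the six points $v_I,p_k$ other than $c$, with $\beta_1,\beta_2$ corresponding to $v_1,v_2$. Let $\beta_0=1/x_2$ and $\beta_*=1/|x_2-c|$. Then
$$
\operatorname{Im}\tilde g'(x_2+iy)=\sum_{i=1}^6\arctan\beta_iy-\arctan\beta_0y-\arctan\beta_*y .
$$
We have $\beta_1,\beta_2>\beta_0$ and $\sum_{i=1}^6\beta_i-\beta_0-\beta_*=\tilde g''(x_2)>0$. For $y>0$, subadditivity and concavity of the arctangent bound the sum below by
$$
\arctan\beta_0y+\arctan\Big(\sum_{i=1}^6\beta_i-\beta_0\Big)y .
$$
Hence $\operatorname{Im}\tilde g'>0$, and $\operatorname{Re}\tilde g$ has a strict maximum at $x_2$ on the line $x_2+i\mathbb R$.

Now $NG_0$ is the Barnes integral of $w$ against $\sin\pi(\lambda p_1-x)/\pi$ if $c=p_1$, and against $\cos\pi(x-\lambda v_4)/\pi$ if $c=v_4$. In both cases the reflection formula moves the Gamma function attached to $c$ into the denominator, so the vertical line through $x_2$ is an allowed contour. Stirling's formula gives
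$$
G_0=\frac1{2\pi i\lambda}\int_{x_2+i\mathbb R}e^{\lambda\tilde g}\,\frac{E}{\sqrt{\pm P}}\,d\xi ,
$$
with the sign that makes $\pm P(x_2)$ positive and with $E$ of the same type as before. This proves (G) with real coefficients. We have $\alpha_0=1$ because $|P\tilde g''|=|q'|=24|V|$ at $x_2$.

We also need a rough bound on $G_+$ and $G_-$ separately: for some $\nu$,
$$
|G_\pm(\lambda)|\le C(1+r)^\nu e^{\sigma r}\qquad\text{when }\operatorname{Re}\lambda=r\ge0,\ |\operatorname{Im}\lambda|=1 . \tag{15}
$$
For $V^2>0$ this follows from Section 4.2. For $V^2<0$ it suffices, by conjugation, to treat $G_-$ for large $r$.

Choose $\xi_1\in(v_4,p_1)$ so close to $c$ that $\operatorname{Re}g\le\sigma$ between $\xi_1$ and $x_2$. All poles of $w$ satisfy $|\operatorname{Im}x|\le p_3$. With $T=p_3+1$, we may therefore integrate along
$$
r\xi_1-i\infty\ \to\ r\xi_1+iT\ \to\ rx_2+iT\ \to\ rx_2+i\infty .
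$$
On this path the arguments of the Gamma functions stay at distance at least 1 from $(-\infty,0]$, for all $|\operatorname{Im}\lambda|\le1$. Stirling's formula gives
$$
\ln|we^{-i\pi x}/N|=r\operatorname{Re}g(x/r)+O(\ln(r+|x|)).
$$
Where $0\le\operatorname{Im}x\le T$, the first term is at most $\sigma r+O(\ln r)$, because the singularities of $g'$ are logarithmic. On the two remaining half-lines $\operatorname{Re}g$ decreases away from the real axis, eventually linearly. This proves (15).

### 4.4 Leaving the real axis

In all cases $v_4\le c\le p_1$, by (14) or by definition. Hence (5), (9) and conjugation give
$$
|G_\pm(-\lambda)|\le C\big(|G_+(\lambda)|+|G_-(\lambda)|\big)\qquad\text{for }|\operatorname{Im}\lambda|\ge1. \tag{16}
$$

We first bound the order of growth. For $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge2$, we integrate on the line $\operatorname{Re}x=\xi_1\operatorname{Re}\lambda-\frac14$. Every Gamma function then has an argument with $\operatorname{Re}z\ge\frac14$, where
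$$
\ln|\Gamma(z)|=-\tfrac\pi2|\operatorname{Im}z|+O\big((1+\operatorname{Re}z)\ln(2+|z|)\big).
$$
It follows that $\ln|we^{\pm i\pi x}|\le-2\pi|\operatorname{Im}x|+O(|\lambda|\ln(|\lambda|+|x|))$, and so
$$
|G_\pm(\lambda)|\le\exp(C|\lambda|\ln|\lambda|).
$$
By (16), this bound extends to $|\operatorname{Im}\lambda|\ge1$. It holds for $F$ as well.

Now consider the sector $\varepsilon/2\le\arg(\lambda-i)\le\pi$. On its first edge $F$ is bounded, by (G). On its second edge $\lambda=-r+i$ we have
$$
|F|\le C|\lambda|^{3/2}e^{-\sigma r}\big(|G_+|+|G_-|\big),
$$
which is polynomially bounded by (16) and (15).

The opening of the sector is less than $\pi$, and $F$ has order at most 1. The Phragmén–Lindelöf theorem, applied to $F/(\lambda+i)^\nu$ with $\nu$ large, bounds $F$ polynomially in the whole sector. The same argument applies to the conjugate sector.

Together with $|\arg\lambda|\le\varepsilon$, these two sectors cover any sector $|\arg\lambda|\le\pi-\eta$ up to a bounded set, on which $F$ is bounded. This proves (P). By Appendix C, $F$ is the Borel sum of its expansion, and the expansion holds for $|\arg\lambda|<\pi$.

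For $V^2>0$ it remains to identify the phases of the coefficients. When $\operatorname{Im}\lambda>0$ we have $(-\lambda)^{3/2}=i\lambda^{3/2}$, so (5) becomes
$$
\begin{pmatrix}F_-(-\lambda)\\F_+(-\lambda)\end{pmatrix}
=\frac1{D^{1/2}}\begin{pmatrix}\Phi_0&-i\,\Phi_{-1}\,e^{-2i\lambda S}\\ i\,\Phi_1\,e^{2i\lambda S}&\Phi_0\end{pmatrix}
\begin{pmatrix}F_+(\lambda)\\F_-(\lambda)\end{pmatrix}. \tag{17}
$$
By (9) and (14), this matrix tends exponentially fast to the identity as $\lambda\to i\infty$. Comparing expansions gives $(-1)^n\alpha_n=\overline{\alpha_n}$. Thus $\alpha_n=i^na_n$ with $a_n$ real, in agreement with [10]. This completes the proof of Proposition 1. ∎

## 5. Pushing to large orders

In this section and the next, $V^2>0$. The two columns in (17) resum the same pair of formal series in opposite half-planes. Their connection matrix is therefore the complete Stokes matrix of (1), and it governs the late coefficients.

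Let $m_p$ be the number of indices $k$ with $p_k=p_1$, and $m_v$ the number of indices $I$ with $v_I=v_4$. Put
$$
\delta_p=2(\pi p_1-S),\qquad\delta_v=2(S-\pi v_4),\qquad\delta=\min(\delta_p,\delta_v)>0 .
$$

**Proposition 3.** *As $n\to\infty$,*
$$
a_n=\frac{(n-1)!}{2\pi}\left[\frac{m_p}{\delta_p^{\,n}}\Big(1+O(\tfrac1n)\Big)+(-1)^n\frac{m_v}{\delta_v^{\,n}}\Big(1+O(\tfrac1n)\Big)\right]. \tag{18}
$$
*In particular the series $\sum i^na_n\lambda^{-n}$ diverges for every tetrahedron, and its Borel transform has radius of convergence exactly $\delta$. Moreover, for all $n\ge1$ and $\lambda>0$,*
$$
\Big|F(\lambda)-\sum_{m<n}\frac{i^ma_m}{\lambda^m}\Big|\le C\,\frac{(n-1)!}{(\delta\lambda)^n}, \tag{19}
$$
*where $C$ depends only on the shape of the tetrahedron. Keeping $\lceil\delta\lambda\rceil$ terms of (1) therefore gives the {6j}-symbol with an error $O(\lambda^{-2}e^{-\delta\lambda})$.*

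The exponents have a simple meaning. A tetrahedron can be flattened onto one of its four faces or onto one of its three quadrilaterals. The exterior angles are then $\pi$ on the outer edges and $0$ on the others, and $\sum_el_e\theta_e$ becomes $\pi v_I$ or $\pi p_k$. The divergence is controlled by the distance from the Regge action to the nearest of these seven values.

*Proof.* We use a dispersion relation, as is customary in large order perturbation theory [12]. For real $\mu$, let $\mathcal J(\mu)=F_+(i\mu)-F_-(-i\mu)$.

The functions $F_+(\lambda)-1$ and $F_-(-\lambda)-1$ are holomorphic in the right and left half-planes respectively. They are continuous up to the imaginary axis and are $O(1/\lambda)$ at infinity. Cauchy's formula gives
$$
F(\lambda)=1+\frac1{2\pi}\int_{\mathbb R}\frac{\mathcal J(\mu)\,d\mu}{\lambda-i\mu},\qquad\operatorname{Re}\lambda>0 .
$$

At $\lambda=i\mu$ we have $\rho=e^{-(\delta_p+\delta_v)\mu}$. So (17) and (9) give, as $\mu\to+\infty$,
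$$
\mathcal J(\mu)=i\,m_p\,e^{-\delta_p\mu}\big(1+O(1/\mu)\big),\qquad
\mathcal J(-\mu)=-i\,m_v\,e^{-\delta_v\mu}\big(1+O(1/\mu)\big).
$$
Expanding the Cauchy kernel yields
$$
i^na_n=\frac1{2\pi}\int_{\mathbb R}\mathcal J(\mu)\,(i\mu)^{n-1}d\mu ,
$$
and (18) follows. For $\lambda>0$, the remainder of this expansion is at most $\frac{\lambda^{-n}}{2\pi}\int|\mathcal J(\mu)|\,|\mu|^{n-1}d\mu$. Since $|\mathcal J(\mu)|\le Ce^{-\delta|\mu|}$, we obtain (19). The last assertion follows from (3), (19) and Stirling's formula. ∎

## 6. The geometry of the next-to-leading order

To first order, (3) replaces the phase $\lambda S$ by $\lambda S+a_1/\lambda$. Thus $a_1$ is the first quantum correction to the Regge action, whose geometrical form was sought in [1].

**Proposition 4.** *For every Euclidean tetrahedron,*
$$
a_1=-\frac1{72}\sum_e\frac{\partial\theta_e}{\partial l_e}+\frac5{432\,V}\sum_{\{e,\bar e\}}l_e\,l_{\bar e}\cot\theta_e\cot\theta_{\bar e}, \tag{20}
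$$
*where the second sum runs over the three pairs of opposite edges.*

By the Schläfli identity, the first sum is $\nabla^2S$, where $\nabla^2=\sum_e\partial^2/\partial l_e^2$. It is the trace of the Hessian of the Regge action.

*Proof.* All functions are evaluated at $x_+$. We use the notation
$$
s_n=\sum_J(x_+-p_J)^{-n},\qquad\tilde s_n=\sum_I(x_+-v_I)^{-n},\qquad\eta=iy_0,\qquad M=\frac{P+R}2,\qquad Z=\frac{P'R'}P .
$$

*The saddle point correction.* With $\omega=-\frac12\ln(-P)$, Laplace's method applied to (11) gives
$$
-ia_1=E_1-\frac{\omega''+\omega'^2}{2g''}+\frac{g''''+4g'''\omega'}{8g''^2}-\frac{5g'''^2}{24g''^3}.
$$
Here $\omega'=-s_1/2$ and $\omega''=s_2/2$. Near $x_+$ we have $g'=\ln(1+u)$ with $u=q/P$, so that
$$
g''=u'=\frac{q'}P=\tilde s_1-s_1,\qquad g'''=u''-u'^2,\qquad g''''=u'''-3u'u''+2u'^3 .
$$
Since $q$ is quadratic and $q''/q'=1/\eta$,
$$
\frac{u''}{u'}=\frac1\eta-2s_1,\qquad\frac{u'''}{u'}=-\frac{3s_1}\eta+3(s_1^2+s_2).
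$$
Each $p_J-v_I$ is a signed sum of three lengths, so $\nabla^2h=\frac32\sum_{J,I}(p_J-v_I)^{-1}$. Thus (12) reads $E_1=-s_1/8-u'/24+\nabla^2h/72$. Substituting, and using $s_2=s_1^2-P''/P$, we find
$$
\begin{aligned}
-ia_1-\frac{\nabla^2h}{72}&=\frac1{24}\Big[s_1+\frac1\eta+\frac{3s_2-2s_1^2+5s_1/\eta-5/\eta^2}{u'}\Big]\\
&=\frac{Z-3M''+5M'/\eta-5M/\eta^2}{24\,q'} .
\end{aligned} \tag{21}
$$

*The Laplacian of the action.* By (13), $h-iS$ is the critical value of $f-i\pi\xi$. Its Laplacian is therefore $\sum_e[\partial_e^2f-(\partial_ef')^2/g'']$, where $\partial_e=\partial/\partial l_e$.

To compute it, we translate $\xi$, the $p_J$ and the $v_I$ together so that $\sum p_J=\sum v_I=0$. All derivatives $\partial_ep_J$ and $\partial_ev_I$ then equal $\pm\frac12$, and $\ell\mapsto(p,v)$ is $\sqrt2$ times an isometry onto this subspace. Hence $\sum_e\partial_e^2f=\frac32g''$, and
$$
\sum_e(\partial_ef')^2=2(s_2+\tilde s_2)-\tfrac12(s_1^2+\tilde s_1^2)=\tfrac32g''^2+3s_1\tilde s_1-\frac{4M''}P .
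$$
We obtain $\nabla^2h-i\nabla^2S=-(3Z-4M'')/q'$.

Inserting this into (21) cancels $Z$. Writing $M(x_0+\zeta)=\sum_rM_r\zeta^r$, we are left with
$$
-ia_1=\frac{i\,\nabla^2S}{72}+\frac{5\,\Lambda}{24\,q'},\qquad
\Lambda=-\frac{M''}3+\frac{M'}\eta-\frac M{\eta^2}=\frac{M_0}{y_0^2}+\frac{M_2}3+y_0^2 . \tag{22}
$$

*The remaining term.* In the notation of Appendix B, a pair $\{e,\bar e\}$ gives factorizations $P=P_e\tilde P_e$ and $R=R_e\tilde R_e$ into quadratics. Moreover $\zeta_e\zeta_{\bar e}=P_e/\tilde P_e$ and $\zeta_e/\zeta_{\bar e}=\tilde R_e/R_e$, with $\arg\zeta_e=-\theta_e$. Therefore
$$
\operatorname{Re}\big(P_e\overline{\tilde P_e}+R_e\overline{\tilde R_e}\big)=2|P|\cos\theta_e\cos\theta_{\bar e}.
$$
The three pairs of opposite edges give all three factorizations of $P$ and all three of $R$. Expanding around $x_0$, the left sides add up to $6M_0+2M_2y_0^2+6y_0^4=6y_0^2\Lambda$.

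Let $A_I$ be the areas of the faces. Heron's formula gives $q_2^4|P|^2=\prod_Jq(p_J)=16^4\prod_IA_I^2$. We also have $\sin\theta_e=3Vl_e/(2A_IA_K)$, where $I,K$ are the two faces containing $e$. Consequently
$$
\frac{|P|}{y_0^2}=\frac{16\prod_IA_I}{9V^2}=\frac{4\,l_el_{\bar e}}{\sin\theta_e\sin\theta_{\bar e}},
\qquad\text{and so}\qquad
\Lambda=\frac43\sum_{\{e,\bar e\}}l_el_{\bar e}\cot\theta_e\cot\theta_{\bar e}.
$$
With $q'=24iV$, formula (22) becomes (20). ∎

## 7. Some particular cases

### 7.1 The equilateral tetrahedron

Take $l_e=1$. Then $V=\sqrt2/12$, $\cot^2\theta_e=1/8$ and $\partial\theta_e/\partial l_e=-\sqrt2/3$. Formula (20) gives
$$
a_1=\frac{\sqrt2}{36}+\frac5{96\sqrt2}=\frac{31}{288\sqrt2},
$$
which is the value known from [6, 1].

Here $S=6\arccos(-\frac13)$, $m_p=3$ and $m_v=4$. The exponents are $\delta_p=8\pi-2S\approx2.205$ and $\delta_v=2S-6\pi\approx4.078$. Evaluated by hand, the leading part of (18) is already close to the three coefficients computed in [1].

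| $n$ | $a_n$ from [1] | leading part of (18) |
|---|---|---|
| 1 | $31/(72\cdot2^{5/2})\approx0.076$ | $0.060$ |
| 2 | $45673/(20736\cdot2^4)\approx0.138$ | $0.136$ |
| 3 | $28833535/(17915904\cdot2^{9/2})\approx0.071$ | $0.070$ |

### 7.2 Vanishing spins

At the opposite end, take all $j_e=0$. Then $v_I=\frac32$, $p_k=2$, $N=1$ and $Q(x)=\frac1{x-1}-\frac1x$. The residues at the triple poles telescope:
$$
W_+=\sum_{n\ge2}\Big(\tfrac12Q''(n)+i\pi Q'(n)\Big)=1-i\pi .
$$
The resummed amplitude is thus $\Psi_+=1+i/\pi$. Its real part is the exact value $\{6j\}=1$.

## 8. Conclusion

The semi-classical series of the Ponzano–Regge vertex determines the vertex exactly, down to the smallest spins and in the classically forbidden region. For a Euclidean tetrahedron, the two orientations correspond to two exact amplitudes $\Psi_\pm$. Each is a single Barnes integral carrying a single Regge exponential. The first correction to the action is given by (20), and the late corrections are governed by the flattened tetrahedra through (17) and (18).

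Two questions remain open. The constant in (19) depends on the shape, and we have not studied it as $V\to0$. We also do not know whether the vertices of four-dimensional models obey a relation like (5), which is the step that turns a saddle point estimate into an exact formula.

## Appendix A. Reversing the signs of the edge lengths

Identity (7) belongs to Bailey's transformation theory of balanced ${}_4F_3$ series [13]. The Coxeter group structure of these transformations is described in [14], and its role for {6j}-symbols in [15]. We give a direct proof.

Let $p_0$ be free, keeping $\sum p_J=\sum v_I$. Put $\Gamma_J=\prod_I\Gamma(p_J-v_I+\frac12)$ and $\mathcal L=L_{12}/(\Gamma_1\Gamma_2)$. The function $\mathcal L$ is symmetric in the $v_I$ and invariant under a common translation of the eight parameters. By analytic continuation, we may assume that all parameters are small.

Write $\mathbf F(a,b;d;\cdot)={}_2F_1(a,b;d;\cdot)/\Gamma(d)$ and
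$$
(a,b,d)=(p_1-v_1+\tfrac12,\ p_1-v_2+\tfrac12,\ p_1-p_0+1),
$$
$$
(a',b',d')=(p_2-v_3+\tfrac12,\ p_2-v_4+\tfrac12,\ p_2-p_3+1).
$$
The integrand of $L_{12}$ is the product of the Barnes integrands of these two Gauss functions. The Mellin–Parseval formula gives
$$
\mathcal L=\frac{\int_0^\infty u^{p_1-p_2-1}\,\mathbf F(a,b;d;-u)\,\mathbf F(a',b';d';-1/u)\,du}{\prod_{I=3,4}\Gamma(p_1-v_I+\frac12)\prod_{I=1,2}\Gamma(p_2-v_I+\frac12)} .
$$

Let $\tau=d-a-b=v_1+v_2-p_0-p_1$, so that $d'-a'-b'=-\tau$. Apply Euler's transformation to both Gauss functions. It shifts $a,b$ by $\tau$, shifts $a',b'$ by $-\tau$, and produces the factor $(1+u)^\tau(1+1/u)^{-\tau}=u^\tau$. Therefore $\mathcal L$ is unchanged when $\tau/2$ is added to $p_0,p_1,v_3,v_4$ and subtracted from the other four parameters.

In the coordinates $(p_0,\dots,p_3\,|\,v_1,\dots,v_4)$, this map is the orthogonal reflection along $(\epsilon\,|-\epsilon)$, where $\epsilon=(1,1,-1,-1)$. By symmetry in the $v_I$, the reflection along $(\epsilon\,|\,\epsilon)$ also preserves $\mathcal L$. On the subspace $\sum p_J=\sum v_I=0$, the product of the two reflections is
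$$
(p\,|\,v)\mapsto-(p_1,p_0,p_3,p_2\,|\,v_2,v_1,v_4,v_3).
$$
Hence $L_{12}/(\Gamma_1\Gamma_2)$ at $\ell$ equals $L_{03}/(\Gamma_0\Gamma_3)$ at $-\ell$.

Finally, return to $p_0=0$. Then $N^2=\Gamma_1\Gamma_2\Gamma_3/\Gamma_0(-\ell)$ and $\Gamma_3(\ell)\Gamma_3(-\ell)=\pi^4/\kappa_3$. This gives (7) for $k=3$, and the other cases follow by permutation.

## Appendix B. The action at the stationary points

Formula (13) is Gurau's evaluation [5]. We rederive it in order to fix the branches. In this appendix the perimeters are not ordered.

The set of Euclidean tetrahedra is connected, being convex in the variables $l_e^2$. On this set $f'(x_+)$ is continuous and belongs to $i\pi+2\pi i\mathbb Z$. For $l_e=1$ we have $x_+=(22+i\sqrt2)/6$, and (10) lies in $(0,2\pi)$. Hence $f'(x_+)=i\pi$ everywhere, that is $g'(x_+)=0$.

The function $g$ is homogeneous of degree one in $(\xi,\ell)$, so $g(x_+)=\sum_el_e\,\partial_eg$. It remains to show that $\partial_eg=-i\theta_e$.

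Let $e$ belong to the faces $I,K$ and to the quadrilaterals $m,n$, and let $k$ be the third quadrilateral. Put
$$
P_e=(\xi-p_m)(\xi-p_n),\qquad R_e=(\xi-v_I)(\xi-v_K),\qquad\tilde P_e=P/P_e,\qquad\tilde R_e=R/R_e .
$$
Then $\partial_ef=\ln\zeta_e$ with $\zeta_e=P_e/R_e$, and $\partial_eh=\frac12\ln(H'/H)$, where
$$
H=R_e(0)R_e(p_k),\qquad H'=\tilde R_e(p_m)\tilde R_e(p_n).
$$
Heron's formula gives $HH'=(16A_IA_K)^2$. The product of the values of $\zeta_e$ at the two roots of $q$ is
$$
\frac{q(p_m)\,q(p_n)}{q(v_I)\,q(v_K)}=\frac{H'}H .
$$
For real roots, this identity and homogeneity give $\operatorname{Re}g(x_1)+\operatorname{Re}g(x_2)=0$, as used in Section 4.3. For conjugate roots it gives $\operatorname{Re}\partial_eg=0$ and $|\zeta_e|=16A_IA_K/H$.

For the argument of $\zeta_e$, write $P_e-\tilde R_e=\alpha-2l_e\xi$ and $R_e-\tilde P_e=\beta-2l_e\xi$, where $\beta=v_Iv_K$. At $x_+$ we have $P_e/R_e=\tilde R_e/\tilde P_e$, and so
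$$
\zeta_e=\frac{\alpha-2l_ex_+}{\beta-2l_ex_+}.
$$
At $t=\beta/(2l_e)$ we have $q(t)=(\beta-\alpha)\tilde P_e(t)$ and $4l_e^2\tilde P_e(t)=H$. Hence $|\beta-2l_ex_+|^2=(\beta-\alpha)H/q_2$, and
$$
\operatorname{Im}\zeta_e=-\frac{2l_eq_2y_0}H,\qquad\frac{\operatorname{Im}\zeta_e}{|\zeta_e|}=-\frac{3Vl_e}{2A_IA_K}=-\sin\theta_e .
$$

For the equilateral tetrahedron,
$$
-\operatorname{Im}\partial_eg=2\arctan\tfrac{\sqrt2}4+2\arctan\tfrac{\sqrt2}2=\arccos(-\tfrac13)=\theta_e .
$$
The sine is injective near this value. So $-\operatorname{Im}\partial_eg=\theta_e$ near the equilateral tetrahedron, and everywhere by analyticity.

## Appendix C. A summation lemma

The following statement is a variant of the Watson–Nevanlinna theorem [16], combined with the observation of Fruchard and Zhang [17] that an expansion along a single ray is sufficient.

**Lemma.** *Let $F$ be holomorphic on $\mathbb C\setminus(-\infty,0]$. Suppose that it satisfies (P), and the estimate (G) for real $\lambda\ge1$. Then $F$ is the Borel sum of $\sum\alpha_n\lambda^{-n}$, and this asymptotic expansion holds on every sector $|\arg\lambda|\le\pi-\eta$.*

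*Proof.* Take $\nu$ to be a non-negative integer. For $\gamma>0$ and $t\ge0$, set
$$
b(t)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\gamma}e^{\lambda t}\,\lambda^{-\nu-2}F(\lambda)\,d\lambda .
$$
This does not depend on $\gamma$, and its Laplace transform is $\lambda^{-\nu-2}F$ on $\operatorname{Re}\lambda>0$. By (P), the line can be bent onto the half-lines $\arg(\lambda-\gamma)=\pm(\pi-\eta)$. Thus $b$ is holomorphic on $\operatorname{Re}t>0$, and is $O(e^{\gamma|t|})$ on closed subsectors for every $\gamma>0$.

By (G), the series $b_0(t)=\sum\alpha_nt^{n+\nu+1}/(n+\nu+1)!$ converges near $0$. For small $\tau$, the integral $\int_0^\tau e^{-\lambda t}b_0\,dt$ has the same expansion as $\lambda^{-\nu-2}F$, with remainders of the same factorial type. By optimal truncation, the difference of the two functions is $O(e^{-\tau'\lambda})$ as $\lambda\to+\infty$, for some $\tau'\in(0,\tau]$.

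The entire function
$$
\int_0^{\tau'}e^{\lambda(\tau'-t)}\,\big(b(t)-b_0(t)\big)\,dt
$$
is therefore bounded on the positive axis. It is also bounded on $\operatorname{Re}\lambda\le0$, and it has exponential type. By the Phragmén–Lindelöf and Liouville theorems it is constant, and the constant is its limit $0$ at $-\infty$. Hence $b=b_0$ on $[0,\tau']$.

It follows that $b^{(\nu+1)}$ continues $\mathcal B$ to the right half-plane, with subexponential growth along rays by Cauchy's estimates. Integrating by parts $\nu+1$ times gives $F=\lambda\int_0^\infty e^{-\lambda t}\mathcal B(t)\,dt$. Rotating the ray of integration within $|\arg t|<\pi/2$ and applying Watson's lemma proves the last assertion. ∎
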